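\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\renewcommand\O{\mathcal O}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\LL{\mathbb L}
\newcommand\udot{^{\bullet}}
\newcommand\vd{\mathrm{vd}}
\newcommand\vir{\mathrm{vir}}
\newcommand\Ob{\mathrm{Ob}}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Tot{Tot}
\DeclareMathOperator\Crit{Crit}
\DeclareMathOperator\Eu{Eu}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\rk{rank}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[equation]{Example}

\begin{document}

\title[Virtual signed Euler characteristics by Poincar\'e--Hopf]{Virtual signed Euler characteristics by the Poincar\'e--Hopf theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

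\begin{abstract}
Let $M$ be a projective scheme with a quasi-smooth derived structure, and let $N$ be its $(-1)$-shifted cotangent bundle. Jiang and Thomas compared three localisations of the virtual cycle of $N$ to $M$. Torus localisation gives the signed virtual Euler characteristic of $M$, while the Behrend function and the Kiem--Li cosection both give its signed topological Euler characteristic.

We give a simpler proof of their theorem. The last two localisations are evaluated by a single calculation, which eliminates the fibre variable and applies the Poincar\'e--Hopf theorem to a sum of squares. It uses no constructible sheaves, no microlocal index theorem and no Milnor fibres.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a complex projective scheme with a perfect obstruction theory $E\udot\to\LL_M$ of rank $\vd$ \cite{BF}. If $M$ is smooth and unobstructed, the Gauss--Bonnet theorem reads
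$$
\int_{[M]^{\vir}}c_{\vd}(E\udot)\ =\ (-1)^{\vd}e(M).
$$
In general the two sides differ. Jiang and Thomas \cite{JT} found that both are localisations of one virtual cycle, which lives on the cone
$$
N=\Spec\Sym\udot\Ob_M\longrightarrow M,\qquad \Ob_M=h^1\big((E\udot)^\vee\big).
$$
They considered four numbers, whose definitions are recalled in Section \ref{four}:
\begin{enumerate}
\item the integral $e_1(M)$ of $c_{\vd}(E\udot)$ over $[M]^{\vir}$ \cite{CK,FG};
\item the Graber--Pandharipande localisation $e_2(M)$ for the scaling action of $\C^*$ on $N$ \cite{GP};
\item the Euler characteristic $e_3(M)$ of $M$ weighted by the Behrend function $\chi^N$ of $N$ \cite{Be};
\item the Kiem--Li localisation $e_4(M)$ for the cosection given by the Euler vector field of $N$ \cite{KL}.
\end{enumerate}

\begin{thm}[Jiang--Thomas]\label{main}
Let the projective scheme $M$ and its perfect obstruction theory be the truncation of a quasi-smooth derived scheme. Then
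$$
e_1(M)=e_2(M)\qquad\text{and}\qquad e_3(M)=e_4(M)=(-1)^{\vd}e(M).
$$
In fact $\chi^N=(-1)^{\vd}$ at every point of $M$. The numbers $e_1,e_2$ are deformation invariant, and $e_3,e_4$ are not.
\end{thm}

The substance lies in $e_3$ and $e_4$, for which \cite{JT} gives two separate arguments. The equality $e_3=e_4$ comes from Kashiwara's index theorem for constructible sheaves \cite{Ka} and the analytic description of cosection localisation in \cite[Appendix A]{KL}. The value of $\chi^N$, which is credited there to Maulik, comes from the formula for the Behrend function in terms of Milnor fibres \cite{PP,Be} and a study of their topology. Later Kiem \cite{Ki} removed the derived hypothesis, and Jiang \cite{Ji} extended $e_3=e_4$ to other $\C^*$-actions, again using the index theorem. Davison \cite{Da} and Kinjo \cite{Kin} refine the formula for $\chi^N$ to sheaves of vanishing cycles. Aluffi \cite{Al} has recently used such sheaves to obtain related formulae for the characteristic cycle and Chern--Schwartz--MacPherson class of $M$.

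We replace both arguments by the following calculation. Suppose $M$ is cut out by equations $s_j(x)=0$, so that $N$ is the critical locus of $f=\sum y_js_j(x)$. Its normal cone $C$ is the limit of the graphs of $\lambda\,df$ as $\lambda\to\infty$. Directly from their definitions, $e_4(M)$ and $\chi^N(p)$ are intersection numbers of $C$ with the graph of $\partial(|y|^2-\rho)$, where $\rho=0$ for the first and $\rho=|x-p|^2$ for the second. Now
$$
\lambda\,df=\partial\big(|y|^2-\rho\big)\quad\Longleftrightarrow\quad \bar y=\lambda s\ \text{ and }\ \partial\big(\rho+|\lambda|^2|s|^2\big)=0.
$$
So we are counting the critical points of a sum of squares near its zero set. By Poincar\'e--Hopf the answer is, up to sign, the Euler characteristic of that set. The set is $M$ in the first case and $\{p\}$ in the second.

Besides the definitions and standard intersection theory, the proof uses three classical facts: the Poincar\'e--Hopf theorem, the curve selection lemma and the existence of Whitney stratifications. It shares one further input with \cite{JT}, namely Behrend's local result \eqref{conormal} that $C$ is a sum of conormal varieties.
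\medskip

\noindent\textbf{Plan.} Section \ref{constr} describes $N$ and compares it locally with a global critical locus. Section \ref{four} defines the four numbers and deals with $e_1=e_2$ and with deformations. In Section \ref{inter} we write $\chi^N$ and $e_4$ as intersection numbers and reduce to the global critical locus. Section \ref{ordinary} carries out the calculation above.
\medskip

\noindent\textbf{Attribution.} The function $f$, the idea of perturbing by a function of $|y|$, and the contents of Section \ref{four} come from \cite{JT}. Lemma \ref{kai} is the usual microlocal reading of MacPherson's definition, with one sign changed. Lemma \ref{kl} is a version of \cite[Proposition A.1]{KL}. We prove both directly. Behrend \cite[Proposition 4.22]{Be} already replaces the cone by a nearby graph, to express his function as a linking number. Limits of graphs of differentials also appear in \cite{Fu,SV}, and Vafa and Witten \cite[Section 2.2]{VW} use the auxiliary variables $y$ to produce Euler characteristics. The proof of Lemma \ref{crit} is that of \cite[Corollary 3.4]{Mi2}. The contribution of this paper is Propositions \ref{reduce} and \ref{calc}.
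\medskip

\noindent\textbf{Notation.} We write $e$ for the topological Euler characteristic and $|Z|$ for the support of a cycle $Z$. For $X$ smooth, $T^*X$ is the total space of $\Omega_X$. The conormal variety $T^*_ZX$ of a subvariety $Z$ is the closure of the conormal bundle of its smooth locus. The $(1,0)$-part of $d$ is $\partial$. A hermitian metric gives mutually inverse antilinear isomorphisms between a bundle and its dual, both written $w\mapsto w^\dagger$.

\section{The cone $N$}\label{constr}

Under the hypothesis of Theorem \ref{main}, $N$ is the truncation of a $(-1)$-shifted cotangent bundle. This is $(-1)$-shifted symplectic \cite{PTVV}, so $N$ carries a symmetric obstruction theory and $\Ob_N\cong\Omega_N$.

\subsection*{An ambient space}
Embed $M$ in $A=\PP^n$ and choose a surjection $V=\O_A(-l)^{\oplus r}\to\Ob_M$. We can increase $r$ by adding summands which map to zero, and increase $n$ by a linear embedding. So we may assume that
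$$
n-r=\vd.
$$
The surjection embeds $N$ in the smooth variety $X=\Tot(V^*)$. Let $\pi\colon X\to A$ be the projection, and regard $A$ as the zero section, so that $N\cap A=M$. Let $y$ be the tautological section of $\pi^*V^*$. The scaling action on $X$ preserves $N$ and is generated by the Euler vector field $v$.

\subsection*{The obstruction cone}
The surjection $\Omega_X|_N\to\Omega_N\cong\Ob_N$ pulls the intrinsic normal cone of $N$ back to a cone in $T^*X$. Let $C$ be its fundamental cycle. For any symmetric obstruction theory, \cite[Corollary 4.15]{Be} states that
\begin{equation}\label{conormal}
C=\sum_i m_i\,[T^*_{Z_i}X].
\end{equation}
Here $i$ runs over the irreducible components of the normal cone $C_{N/X}$, with $m_i$ the multiplicity of the component and $Z_i$ its image in $N$. Thus $C$ depends only on the subscheme $N\subset X$, and is determined locally.

Since $\C^*$ is connected it preserves each $Z_i$, so $v$ is tangent to their smooth loci. Therefore
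\begin{equation}\label{kills}
\xi(v)=0\quad\text{for every covector }\xi\in|C|.
\end{equation}

\subsection*{Global model}
The given obstruction theory need not come from equations on $A$, so we introduce a second one which does. Cut out the scheme $M$ by a section $s$ of $V'=\O_A(d)^{\oplus(r+k)}$, adding zero equations if necessary to make $k\ge0$. This gives the obstruction theory $\{V'^*|_M\to\Omega_A|_M\}$, of rank $\vd-k$. Its obstruction sheaf $\Ob_M'$ is the cokernel of $ds\colon T_A|_M\to V'|_M$. We mark the objects attached to it with primes.

In local coordinates, $N'\subset X'=\Tot(V'^*)$ is defined by the functions $s_j$ and $\sum_jy_j\,\partial s_j/\partial x_i$. These are the partial derivatives of $\sum_jy_js_j$, so
$$
N'=\Crit(f),\qquad f=\langle y,s\rangle\colon X'\to\C.
$$
We give $N'$ the symmetric obstruction theory of a critical locus. Then $C'$ is the cycle of $C_{N'/X'}$, embedded in $T^*X'$ by means of $df$. By \cite[Remark 5.1.1]{Ful} there is a closed subvariety $W\subset T^*X'\times\C$, flat over $\C$, with fibres\footnote{Here the fact that $C'$ is Lagrangian, which is the content of \eqref{conormal}, has a short classical proof. On $W$ the Liouville form $\theta$ satisfies $u\theta=df$. Near a general point of the special fibre of the normalisation of $W$ we have $u=w^j$ for a local coordinate $w$. Hence $f=\text{const}+w^{j+1}g$, and $\theta=(j+1)g\,dw+w\,dg$ restricts to zero on $\{w=0\}$.}
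\begin{equation}\label{family}
W_u=\text{graph of }u^{-1}df\quad(u\ne0),\qquad [W_0]=C'.
\end{equation}

\begin{lem}\label{local}
Over a neighbourhood in $A$ of any $p\in M$ there is an isomorphism of vector bundles $X'\cong X\times\C^k$ taking $N'$ to $N\times\C^k$. It takes $C'$ to the product of $C$ with the zero section of $T^*\C^k$.
\end{lem}

\begin{proof}
Over a noetherian local ring, a surjection from a finite free module onto a given module is the sum of the minimal free cover and a free module mapping to zero. Apply this twice over $R=\O_{M,p}$. We find that every finite free presentation of $\Omega_{M,p}$ is the sum of the minimal one, an isomorphism $R^a\to R^a$, and a map $R^b\to0$.

Our two obstruction theories are such presentations, and comparing their ranks gives $b'=b+k$. Dualising and taking cokernels,
$$
\Ob'_{M,p}\cong\Ob_{M,p}\oplus R^k.
$$
So $V'_p$ and $V_p\oplus\O_{A,p}^k$ are free $\O_{A,p}$-modules of equal rank surjecting onto the same module. By the first sentence of the proof, there is an isomorphism between them commuting with the surjections. It extends to a neighbourhood of $p$, and $\Spec\Sym\udot$ gives the first claim. The second follows from \eqref{conormal}.
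\end{proof}

\section{The four Euler characteristics}\label{four}

\subsection{The virtual Chern number}
Following \cite{CK,FG}, set
$$
e_1(M)=\int_{[M]^{\vir}}c_{\vd}(E\udot).
$$
Let $\mathcal M$ be a projective family over a smooth connected base, with a relative perfect obstruction theory $\mathcal E\udot$. The virtual cycle of the fibre over $b$ is $b^![\mathcal M]^{\vir}$ \cite[Proposition 7.2]{BF}. So $e_1$ of that fibre is the degree of $b^!\big(c_{\vd}(\mathcal E\udot)\cap[\mathcal M]^{\vir}\big)$, which is independent of $b$ by conservation of number \cite[Section 10.2]{Ful}. Thus $e_1$ is deformation invariant.

\subsection{Torus localisation}
The fixed locus of $\C^*$ on $N$ is $M$, with its given obstruction theory. Its virtual normal bundle is the shifted cotangent bundle itself, $N^{\vir}=E\udot\otimes\mathfrak t\,[-1]$, where $\mathfrak t$ is the character of weight one. Writing $\mathsf e$ for the equivariant Euler class, set
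$$
e_2(M)=\int_{[M]^{\vir}}\frac1{\mathsf e(N^{\vir})}\,.
$$

\begin{prop}
We have $e_1(M)=e_2(M)$.
\end{prop}

\begin{proof}
Let $t=c_1(\mathfrak t)$. For a vector bundle $G$ on $M$ we have $\mathsf e(G\otimes\mathfrak t)=t^{\rk G}\sum_ic_i(G)t^{-i}$. Applying this to both terms of a locally free resolution of $E\udot$ gives $1/\mathsf e(N^{\vir})=\sum_ic_i(E\udot)\,t^{\vd-i}$. Only the term $i=\vd$ contributes to the integral.
\end{proof}

\subsection{Behrend localisation}\label{defkai}
In the notation of \eqref{conormal}, the Behrend function and the third number are
\begin{equation}\label{chi}
\chi^N=\sum_i(-1)^{\dim Z_i}m_i\Eu_{Z_i},\qquad e_3(M)=\sum_{j\in\mathbb Z}j\,e\big(M\cap\{\chi^N=j\}\big).
\end{equation}
We recall MacPherson's definition \cite[Section 3]{Mac} of the local Euler obstruction $\Eu_Z(p)$; by \cite{GS} it agrees with the algebraic formula used in \cite{Be}. Let $\widehat Z\to Z$ be the Nash blow-up of $Z\subset X$, with its tautological bundle $\widehat T\subset T_X|_{\widehat Z}$. Take coordinates $z$ on $X$ centred at $p$. The restriction of $\partial|z|^2$ to $\widehat T$ has no zeros over a punctured neighbourhood of $p$. Then $\Eu_Z(p)$ is the index, along the fibre over $p$, of the section $\big(\partial|z|^2\big|_{\widehat T}\big)^\dagger$ of $\widehat T$. Indices are reviewed in Section \ref{inter}.

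\subsection{Cosection localisation}\label{defkl}
Contraction with $v$ gives the cosection $\Ob_N\cong\Omega_N\to\O_N$. Its localised virtual cycle may be computed in any vector bundle surjecting onto $\Ob_N$ \cite[Sections 2--3]{KL}, and we use $\Omega_X|_N$.

Let $b\colon\widetilde X\to X$ be the blow-up along $A$, with exceptional divisor $D$. The image of $v\colon\Omega_X\to\O_X$ is the ideal of $A$, so we obtain an exact sequence of vector bundles
\begin{equation}\label{K}
0\longrightarrow K\longrightarrow b^*\Omega_X\stackrel{q}{\longrightarrow}\O(-D)\longrightarrow0.
\end{equation}
Write $C=C_1+C_2$, where $C_1$ consists of the components lying over $A$. By \eqref{kills} the proper transform $\widetilde C_2$ of $C_2$ lies in $K$. The degree of Kiem and Li's cycle is by definition
\begin{equation}\label{e4}
e_4(M)=\deg\big(0^!_{\Omega_X}C_1\big)-\deg\big(D\cdot0^!_K\widetilde C_2\big).
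\end{equation}

\begin{eg}
The zero loci $M_a=\{x^2=a\}\subset\C$ form a projective quasi-smooth family with $\vd=0$. We have $e(M_a)=2$ for $a\neq0$, but $e(M_0)=1$. So the formula $e_3=e_4=(-1)^{\vd}e$ implies that neither $e_3$ nor $e_4$ is deformation invariant.
\end{eg}

To finish the proof of Theorem \ref{main} it therefore remains to show that
\begin{equation}\label{goal}
\chi^N(p)=(-1)^{\vd}\ \text{ for all }p\in M,\qquad e_4(M)=(-1)^{\vd}e(M).
\end{equation}

\section{Behrend and Kiem--Li localisations as intersections}\label{inter}

\subsection*{Indices}
A continuous section $\sigma$ of a complex vector bundle $F$ pulls the Thom class of $F$ back to an \emph{Euler class}, supported on the zeros of $\sigma$. Suppose the base is the support of a cycle $Z$ of dimension $\rk F$, or a classical open subset of it, and that the zero set is compact. The value of the Euler class on $Z$ is the \emph{index} $\ind_Z\sigma$. On a manifold this is the signed number of zeros of a generic perturbation. We use the following standard properties; see \cite[Sections 19.1--19.2]{Ful} for the comparison with algebraic intersection theory.

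\begin{itemize}
\item[(I1)] The index is a sum of local contributions from the open and closed pieces of the zero set. It is preserved by homotopies whose zeros stay in a compact set, and by pullback along proper birational maps. It is constant on the fibres of a flat family over $\C$ if the total zero set is proper over $\C$.
\item[(I2)] The Euler class of $(\sigma_1,\sigma_2)$ is the product of those of $\sigma_1$ and $\sigma_2$. The Euler class of an algebraic section acts as the refined Gysin map. An antilinear isomorphism of bundles of rank $j$ multiplies Euler classes by $(-1)^j$.
\item[(I3)] Let $Z$ be the total space of a vector bundle $G\to B$, and let $g_0$ be a continuous section of $G$. Suppose $\sigma_1(g)=L(g-g_0)$, where $L$ is a linear or antilinear isomorphism of bundles on $B$. By the Thom isomorphism,
$$
\ind_Z(\sigma_1,\sigma_2)=\pm\ind_B(\sigma_2\circ g_0).
$$
The sign is $+1$ in the linear case and $(-1)^{\rk G}$ in the antilinear case.
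\end{itemize}

Let $\tau$ be the tautological section of the pullback of $\Omega_X$ to $T^*X$, and let $\omega$ be a continuous $(1,0)$-form on $X$. We say $\omega$ \emph{meets} $C$ at $z\in X$ if $\omega(z)\in|C|$. When these points form a compact set, put
$$
C\cdot\omega=\ind_C(\tau-\omega).
$$
We write $C\cdot_Y\omega$ for the contribution of a compact, open piece $Y$ of the set where $\omega$ meets $C$.

\subsection*{The perturbations}
Choose a hermitian metric on $V$. For a continuous $(1,0)$-form $\alpha$ on an open subset of $A$, set
$$
\omega_\alpha=\partial|y|^2+\pi^*\alpha.
$$
Then $\omega_\alpha(v)=|y|^2$, so by \eqref{kills} this form can meet $C$ only on the zero section $A$, where $\partial|y|^2=0$. Use $\pi^*$ to embed $T^*A$ in $T^*X|_A$, and let $\Lambda$ be the closed cone $|C|\cap T^*A$. We have shown that
\begin{equation}\label{meets}
\omega_\alpha\text{ meets }C\text{ exactly at the points }a\in A\text{ with }\alpha(a)\in\Lambda.
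\end{equation}
This set does not change if we vary the metric or multiply $\alpha$ by an element of $\C^*$. Both choices range over connected spaces, so by (I1) they do not affect the intersection numbers either.

\begin{lem}\label{kai}
Let $x$ be coordinates on $A$ centred at $p\in M$. Then
$$
\chi^N(p)=C\cdot_p\partial\big(|y|^2-|x|^2\big).
$$
\end{lem}

\begin{proof}
By the preceding remark we may use the constant metric in a trivialisation of $V$, and change the sign of $|x|^2$. The form then becomes $\omega=\partial|z|^2$, with $z=(x,y)$.

Let $Z$ be one of the $Z_i$, and let $G$ be the kernel of $\Omega_X|_{\widehat Z}\to\widehat T^*$. The map $\Tot(G)\to T^*_ZX$ is proper and birational. In a continuous splitting $\Omega_X|_{\widehat Z}\cong G\oplus\widehat T^*$, the section $\tau-\omega$ pulls back to $(\tau-\omega_G,\,-\omega|_{\widehat T})$. So by Section \ref{defkai}, $\omega$ does not meet $T^*_ZX$ in a punctured neighbourhood of $p$. Near $p$, (I3) and (I2) give
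$$
[T^*_ZX]\cdot_p\omega=\ind_{\widehat Z}\big(-\omega|_{\widehat T}\big)=(-1)^{\dim Z}\Eu_Z(p).
$$
Now sum over $i$ and compare \eqref{conormal} with \eqref{chi}.
\end{proof}

\begin{lem}\label{kl}
We have $e_4(M)=C\cdot\partial|y|^2$.
\end{lem}

\begin{proof}
Let $\omega=\partial|y|^2$. It vanishes along $A$, so $C_1\cdot\omega$ is the first term of \eqref{e4}.

We compute $C_2\cdot\omega$ on $\widetilde C_2$. On the blow-up, $\O(D)$ is the tautological line subbundle of $V^*$, and its canonical section $1_D$ is $y$. Since $\langle q(\omega),1_D\rangle=\omega(v)=|1_D|^2$, we have $q(\omega)=1_D^\dagger$. So in a continuous splitting of \eqref{K},
$$
\tau-\omega=\big(\tau-\omega_K,\,-1_D^\dagger\big)\quad\text{on }\widetilde C_2.
$$
As $\omega_K$ vanishes on $D$, scaling it to $0$ does not move the zeros. By (I2) the index of $(\tau,-1_D^\dagger)$ is $-\deg(D\cdot0_K^!\widetilde C_2)$, the second term of \eqref{e4}.
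\end{proof}

\subsection*{Reduction to the global model}
Everything above applies equally to $N'$, whose cosection localisation we denote by $e_4'(M)$.

\begin{prop}\label{reduce}
We have $\chi^{N'}|_M=(-1)^k\chi^N|_M$ and $e_4'(M)=(-1)^ke_4(M)$.
\end{prop}

\begin{proof}
Lemma \ref{local} gives $\Lambda'=\Lambda$. Suppose $p$ is an isolated point of $\alpha^{-1}(\Lambda)$, and use a product metric on $X'\cong X\times\C^k$ near $p$. If $w_j$ are the coordinates on $\C^k$, then $\tau-\omega'_\alpha$ on $C'$ is the direct sum of $\tau-\omega_\alpha$ on $C$ and $-\sum\bar w_j\,dw_j$ on $\C^k$. Hence
\begin{equation}\label{sign}
C'\cdot_p\omega'_\alpha=(-1)^k\,C\cdot_p\omega_\alpha.
\end{equation}
With $\alpha=-\partial|x|^2$ this is the first claim, by Lemma \ref{kai}.

Now let $\alpha$ be defined on all of $A$. Since $A$ is compact, \eqref{meets} allows us to scale $\alpha$ to $0$. So Lemma \ref{kl} gives $e_4(M)=C\cdot\omega_\alpha$ and $e'_4(M)=C'\cdot\omega'_\alpha$. The second claim follows by summing \eqref{sign}, provided we can choose $\alpha$ with $\alpha^{-1}(\Lambda)$ finite.

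Take an algebraic Whitney stratification of $X$ in which $A$ and each $Z_i$ are unions of strata \cite{Ve}. By Whitney's condition (a), a covector in $|C|$ annihilates the tangent space of the stratum through its base point. So $\Lambda$ lies in the union of the conormal bundles in $T^*A$ of the strata of $A$, and $\dim\Lambda\le n$. A generic $C^\infty$ section $\alpha$ of $T^*A$ therefore meets $\Lambda$ only at smooth points, and transversally. Then $\alpha^{-1}(\Lambda)$ is discrete and compact, hence finite.
\end{proof}

\section{The topological Euler characteristic}\label{ordinary}

The global model has virtual dimension $\vd-k$, so by Proposition \ref{reduce} it is enough to prove \eqref{goal} for that model. We drop the primes. Thus $M$ is cut out of $\PP^n$ by a section $s$ of $V=\O(d)^{\oplus r}$, with $\vd=n-r$ and $N=\Crit(f)$.

We treat two cases together:
\begin{enumerate}
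\item[(a)] $\rho=0$ on $\PP^n$, and $V$ has the Fubini--Study metric;
\item[(b)] $\rho=|x|^2$ on an affine chart centred at $p\in M$, and $V$ has the constant metric in its standard trivialisation.
\end{enumerate}
Let $Y=\{s=0,\ \rho=0\}$, which is $M$ in case (a) and $\{p\}$ in case (b). Let $\omega=\partial(|y|^2-\rho)$. By Lemmas \ref{kl} and \ref{kai}, $C\cdot_Y\omega$ is $e_4(M)$ in case (a) and $\chi^N(p)$ in case (b).

\begin{lem}\label{crit}
There is an open neighbourhood $U\subset A$ of $Y$ such that, for every $c>0$, the critical set of $\rho+c|s|^2$ in $U$ is $Y$.
\end{lem}

\begin{proof}
The points of $Y$ are minima, hence critical. The points outside $Y$ which are critical for some $c>0$ form a set $B$ which is semialgebraic in each affine chart. Suppose its closure meets $Y$. The curve selection lemma \cite[Section 3]{Mi2} then gives a real analytic arc $\gamma$ with $\gamma(0)\in Y$ and $\gamma\big((0,1)\big)\subset B$.

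The functions $\rho\circ\gamma$ and $|s|^2\circ\gamma$ are analytic, nonnegative and zero at $0$. So each is identically zero or has positive derivative on some interval $(0,\delta)$. They are not both zero, because $\gamma$ leaves $Y$. Hence on $(0,\delta)$ every function $\rho+c|s|^2$ with $c>0$ has positive derivative along $\gamma$. This contradicts the definition of $B$.
\end{proof}

\begin{prop}\label{calc}
In both cases $C\cdot_Y\omega=(-1)^{\vd}e(Y)$.
\end{prop}

\begin{proof}
Work over $U$. By \eqref{meets} and Lemma \ref{kai} we may shrink $U$ so that, on $\pi^{-1}(U)$, the form $\omega$ meets $C$ only along $Y$.

The Chern connection $\nabla$ gives a $C^\infty$ splitting $\Omega_X\cong\pi^*V\oplus\pi^*\Omega_A$, in which $(\eta,\beta)$ stands for $\langle\nabla y,\eta\rangle+\pi^*\beta$. In this splitting $df=\big(s,\langle y,\nabla s\rangle\big)$ and $\omega=(y^\dagger,-\partial\rho)$. So for $\lambda\in\C^*$,
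\begin{equation}\label{key}
\lambda\,df-\omega=\big(\lambda s-y^\dagger,\ \lambda\langle y,\nabla s\rangle+\partial\rho\big).
\end{equation}
The first component vanishes exactly on the section $y=\bar\lambda s^\dagger$. Since $\langle s^\dagger,\nabla s\rangle=\partial|s|^2$, the second component restricts there to
$$
\partial\big(\rho+|\lambda|^2|s|^2\big).
$$
By Lemma \ref{crit} the zero set of \eqref{key} is therefore $Y$, for every $\lambda$.

It follows that the zero set of $\tau-\omega$ on the family $W$ of \eqref{family} is $Y\times\C$, which is proper over $\C$. By (I1) we may replace the fibre $W_0$ by $W_1$. Put $\phi=\rho+|s|^2$, and eliminate $y$ by the antilinear case of (I3):
$$
C\cdot_Y\omega=\ind_{\pi^{-1}(U)}(df-\omega)=(-1)^r\ind_U\partial\phi=(-1)^{r+n}\ind_U\operatorname{grad}\phi.
$$
The last step uses the antilinear isomorphism $\Omega_A\to T_A$ given by a hermitian metric.

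It remains to see that $\ind_U\operatorname{grad}\phi=e(Y)$. Fix a compact neighbourhood of $Y$ in $U$, and let $T_\epsilon$ be its subset $\{\phi\le\epsilon\}$. For small $\epsilon>0$, Lemma \ref{crit} shows that $T_\epsilon$ is a compact manifold, along whose boundary $\operatorname{grad}\phi$ points outwards. By the Poincar\'e--Hopf theorem \cite[Section 6]{Mi1} the index is $e(T_\epsilon)$. The gradient flow deformation retracts $T_\epsilon$ onto $T_\delta$ for $0<\delta<\epsilon$, and the $T_\delta$ form a basis of neighbourhoods of the compact triangulable set $Y$. Hence
$$
H^*(Y)=\varinjlim H^*(T_\delta)=H^*(T_\epsilon),
$$
and $e(T_\epsilon)=e(Y)$.
\end{proof}

Case (a) gives $e_4(M)=(-1)^{\vd}e(M)$. Case (b) gives $\chi^N(p)=(-1)^{\vd}$ for all $p\in M$, and so $e_3(M)=(-1)^{\vd}e(M)$. This proves \eqref{goal}, and with it Theorem \ref{main}. \qed

\end{document}
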